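\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[left=1.20in,right=1.20in]{geometry}

\def\un{\mathbf{1}}
\def\sur{\overline}
\def\op{^{\mathrm{op}}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\CR{\mathcal{R}}
\def\CS{\mathcal{S}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Indinf}{\mathrm{Indinf}}
\newcommand{\Defres}{\mathrm{Defres}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
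\newtheorem{nota}[teo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Simple $p$-biset functors in characteristic $p$\\ are given by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{minipage}{14cm}
\begin{footnotesize}
{\bf Abstract:} We determine the dimension of every evaluation of every simple $p$-biset functor over a field of odd characteristic $p$. Outside two families attached to Steinberg modules, it is a sum of dimensions of relative traces. For these two families, it is an explicit combination of such sums. For $p=2$, the same holds when the center of the minimal group has order at least~$4$.\vspace{1ex}
\end{footnotesize}
\end{minipage}

\section{Introduction}

The simple biset functors over a field $k$ were classified by Bouc in \cite{bouc96}. Each of them has a minimal group $H$, and is determined by the simple $k\Out(H)$-module $V$ that it affords at $H$. It is denoted by $S_{H,V}$. The classification does not describe $S_{H,V}(G)$ for larger groups $G$, and doing so is a basic problem of the theory. In particular, the non zero evaluations $S_{H,V}(G)$ are the simple modules for the double Burnside algebra $kB(G,G)$.

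In characteristic $0$, much is known about the modules over the functors of linear representations. They are semisimple, by results of Barker \cite{barker} and Garc\'ia \cite{garcia}, which Bouc and Romero \cite{shifted} extended to all the shifted functors $(kR_\F)_T$. For arbitrary simple functors, Bouc, Stancu and Th\'evenaz \cite{bst1} expressed the dimension of $S_{H,V}(G)$ through the rank of a bilinear form, and they computed this rank when all the sections of $G$ isomorphic to $H$ are minimal \cite{bst2}. For $p$-groups and $k$ of characteristic $p$, which is the setting of the applications to the Dade group and to units of Burnside rings (Chapters 11 and 12 of \cite{biset}), the rational simple functors are understood \cite{rational}. We know of no earlier formula, valid at all $p$-groups, for the others.

In this article we solve the problem for $p$-groups in odd characteristic $p$. A section of $G$ is a pair $(T,S)$ with $S\trianglelefteq T\leq G$, and we put $\sur N_G(T,S)=\big(N_G(T)\cap N_G(S)\big)/T$. An isomorphism $T/S\cong H$ makes this group act on $V$. We write $\Tr^N(V)$ for the image of $\sum_{g\in N}g$ on $V$, and we set
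$$t_{H,V}(G)=\sum_{(T,S)}\dim_k\Tr^{\sur N_G(T,S)}(V),$$
where $(T,S)$ runs through the conjugacy classes of sections of $G$ with $T/S\cong H$. Such sums appear in Webb's work on global Mackey functors \cite{webb}, and in \cite{bst1,bst2}.

Two families of pairs $(H,V)$ behave differently. The first consists of the elementary abelian groups $E_r$ of order $p^r$, with the Steinberg module $\St_r$ of $\GL_r(p)$. For the second, let $A$ be a cyclic $p$-group with $|A|>2$, and let $X_m(A)$ be the central product of $A$ with $m\geq 0$ copies of the group of unitriangular $3\times 3$ matrices over $\F_p$. Then $\Out\big(X_m(A)\big)$ maps onto the group $\GSp_{2m}(p)$ of symplectic similitudes, where $\GSp_0(p)=\F_p^\times$. For a character $\xi:\F_p^\times\to k^\times$, let $\St_{m,\xi}$ be the Steinberg module of $\GSp_{2m}(p)$, twisted by the composition of $\xi$ with the multiplier.

\begin{teo}\label{main}
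Let $k$ be a field of characteristic $p$, and let $G$ be a finite $p$-group.
\begin{enumerate}
\item Let $H$ be a $p$-group with $|Z(H)|>2$, and let $V$ be a simple $k\Out(H)$-module. If $(H,V)$ is not of the form $(E_r,\St_r)$ or $\big(X_m(A),\St_{m,\xi}\big)$, then
$$\dim_k S_{H,V}(G)=t_{H,V}(G).$$
\item For $r\geq 1$, we have
$\dim_k S_{E_r,\St_r}(G)=t_{E_r,\St_r}(G)+t_{E_{r+1},\St_{r+1}}(G)$.
\item We have
$$\dim_k S_{X_m(A),\St_{m,\xi}}(G)=\sum_{i\geq m}(-1)^{i-m}\,t_{X_i(A),\St_{i,\xi}}(G),$$
except when $m=0$, $|A|=p$ and $\xi=1$. In that case, the right hand side is equal to $\dim_kS_{\un,k}(G)-1$.
\end{enumerate}
\end{teo}

For odd $p$ this covers all the simple functors. So it gives the list and the dimensions of the simple $kB(G,G)$-modules, in terms of the simple modules for the groups $\Out(H)$. For example, if $H$ is not cyclic, then $\dim_kS_{H,k}(G)$ is the number of conjugacy classes of subgroups $S$ of $G$ with $N_G(S)/S\cong H$. For $p=2$, we do not treat the non cyclic groups $H$ whose center has order $2$ (see Remark~\ref{two}).

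As in \cite{shifted}, the proof consists in showing that a bilinear form on a shifted functor is non degenerate. Positivity is no longer available. We replace it, in Section~\ref{form}, by a comparison of determinants for a one parameter deformation of the form, in the manner of Jantzen \cite{jantzen}. This leads to a simplicity criterion in Section~\ref{criterion}, from which Theorem~\ref{main} is deduced in Section~\ref{evaluations}. In Section~\ref{burnside} we find the composition factors and the subfunctors of the Burnside functor of $p$-groups in odd characteristic $p$. For the ideals of the Burnside functor in characteristic $0$, see \cite{bouc96} and \cite{primes}.

\section{Preliminaries}

We fix a field $k$ of characteristic $p$. The letters $G$, $H$, $K$, $W$ and $\Gamma$ stand for finite $p$-groups. We put $\ell(G)=\log_p|G|$ and $W_G(S)=N_G(S)/S$. The M\"obius function $\mu(S,T)$ of the lattice of subgroups is equal to $(-1)^rp^{\binom r2}$ if $S\trianglelefteq T$ and $T/S\cong E_r$, and to $0$ otherwise. For a subgroup $U$ of $G\times H$, we denote by $p_1(U)$ and $p_2(U)$ its projections, and by $k_1(U)$ and $k_2(U)$ its intersections with the two factors. The composition of subgroups of direct products is denoted by $*$, as in Section 2.3 of \cite{biset}.

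We use the following deformation of the biset category. It is due to Barker and \"O\u{g}\"ut \cite{barker-ogut}, and is close to a construction of Knop \cite{knop}.

\begin{defi}
Let $R$ be a commutative ring and $q\in R^\times$. The category $\CC_R$ has the finite $p$-groups as objects, and $\Hom_{\CC_R}(H,G)=RB(G\times H)$. The composition of a $(G,H)$-biset $X$ and an $(H,K)$-biset $Y$ is the sum of the $(G\times K)$-orbits of $X\times_HY$, where the orbit of the class of $(x,y)$ has coefficient $q^{\ell(H_x\cap H_y)}$.
\end{defi}

In a triple product, both bracketings weight the class of $(x,y,z)$ according to the order of its stabilizer in the product of the two middle groups. So the composition is associative. The Mackey formula becomes
\begin{equation}\label{mackey}
[U]\circ[U']=\sum_{h\in p_2(U)\backslash H/p_1(U')}q^{\ell(k_2(U)\cap{}^hk_1(U'))}\,[U*{}^{(h,1)}U'],
\end{equation}
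where $[U]$ stands for the transitive biset with stabilizer $U$. A {\em functor over $R$} is an $R$-linear functor from $\CC_R$ to $R$-modules. When $R=k$ we always take $q=1$, and we recover the $p$-biset functors.

For $\Gamma$-sets $X$ and $Y$, let $\langle X,Y\rangle$ be the sum of $q^{\ell(\Gamma_x\cap\Gamma_y)}$ over representatives $(x,y)$ of the orbits of $\Gamma$ on $X\times Y$. This defines a symmetric bilinear form on $RB(\Gamma)$. For $q=1$ it is the scalar product of permutation characters. The same count of stabilizers shows that, for morphisms of $\CC_R$,
\begin{equation}\label{adjoint}
\langle a\circ x,y\rangle=\langle x,a\op\circ y\rangle\quad\hbox{and}\quad\langle x\circ c,y\rangle=\langle x,y\circ c\op\rangle.
\end{equation}

\begin{nota}
For $S\leq\Gamma$, we set
$$x_S=q^{-\ell(S)}[\Gamma/S]\quad\hbox{and}\quad b_S=\sum_{S\leq S'\leq\Gamma}\mu(S,S')\,x_{S'}.$$
For a central subgroup $A$ of $\Gamma$, we denote by $RB(\Gamma|A)$ the span of the elements $b_S$ with $S\cap A=\un$.
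\end{nota}

We have $x_S=\sum_{S'\geq S}b_{S'}$, and the $b_S$, for $S$ up to conjugation, form a basis of $RB(\Gamma)$. For $N\trianglelefteq\Gamma$, the endomorphism $j_N=q^{-\ell(N)}[\Delta(\Gamma)(\un\times N)]$ of $\Gamma$ is self-adjoint, and it sends $x_S$ to $x_{SN}$. By M\"obius inversion, it fixes $b_S$ if $N\leq S$, and kills it otherwise. Hence $b_S$ and $b_{S'}$ are orthogonal when $S$ and $S'$ have different cores. In particular $RB(\Gamma|A)$ is an orthogonal direct summand of $RB(\Gamma)$.

The element $f_H=\sum_{N\leq Z(H)}\mu(\un,N)j_N$ is the analogue of the faithful idempotent of Section 6.2 of \cite{biset}. Composition on the right with $f_H$ is the projection of $RB(G\times H)$ onto $RB\big(G\times H|\un\times Z(H)\big)$. There is a similar statement on the left.

\medskip
We turn to traces. Let $\Theta$ be any finite group and let $V$ be a simple $k\Theta$-module. If $N$ is a normal subgroup of $\Theta$ of order divisible by $p$, then $\Tr^N(V)=0$, because $V^N$ is either $0$ or $V$. Since $O_p(\Theta)$ acts trivially on $V$, we also have $\Tr^N(V)=0$ for any subgroup $N$ which meets $O_p(\Theta)$ non trivially.

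The group $H=X_m(A)$ is characterized by the following properties: its center is $A$, the quotient $H/A$ is elementary abelian of order $p^{2m}$, and each coset of $A$ contains an element $h$ with $h^p=1$. The commutator makes $H/A$ a symplectic space, and lifting a symplectic basis to such elements gives a presentation of $H$. It follows that $\Out(H)$ is the group of pairs $(g,a)\in\GSp_{2m}(p)\times(\Z/|A|\Z)^\times$ such that $g$ has multiplier $a$ modulo $p$. So its simple modules are those of $\GSp_{2m}(p)$.

The conjugacy classes of subgroups $S$ of $H$ with $S\cap A=\un$ correspond to the isotropic subspaces of $H/A$. If $|S|=p^s$, then $N_H(S)=C_H(S)$ and $C_H(S)/S\cong X_{m-s}(A)$. The stabilizer of the class of $S$ in $\Out(H)$ maps onto $\Out\big(X_{m-s}(A)\big)$. We denote the kernel of this map by $N_s$. It has the form $Q\rtimes\GL_s(p)$, where $Q$ is the unipotent radical of a parabolic subgroup. In $\GL_r(p)$, we denote by $N_s$ the pointwise stabilizer of a subspace of codimension $s$. It has the same form.

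\begin{lema}\label{steinberg}
Let $V$ be a simple module for $\GL_r(p)$ with $r\geq 2$, or for $\GSp_{2m}(p)$ with $m\geq1$. Let $s\geq 1$. Then $\Tr^{N_s}(V)=0$, unless $s=1$ and $V$ is $\St_r$ or $\St_{m,\xi}$. In these cases $\Tr^{N_1}(V)$ is isomorphic to $\St_{r-1}$ or $\St_{m-1,\xi}$, respectively.
\end{lema}
\begin{proof}
Suppose that $\Tr^{N_s}(V)\neq0$. Then $N_s$ is not the whole of $\GL_r(p)$, so $Q$ is the unipotent radical of a proper parabolic subgroup $P$, and $\Tr^Q(V)\neq0$.

We use the standard theory of simple modules for split $BN$-pairs (see \cite{carter-lusztig}, or Chapter~6 of \cite{cabanes}). Let $Q_0$ be a Sylow $p$-subgroup of $P$, and let $w_0$ be the longest element of the Weyl group. Then $V^{Q_0}$ is a line $kv$, and $V=kQ_0\,\dot w_0v$. The Hecke operators $T_w:v\mapsto\sum_{x\in Q_0\cap{}^wQ_0^-}x\dot wv$ preserve this line. Up to a non zero scalar, $T_w$ acts on it as the product of the operators of the simple reflections in a reduced expression of $w$.

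Take $w=w_Pw_0$, where $w_P$ is the longest element for $P$. Then $Q_0\cap{}^wQ_0^-=Q$ and $V=kP\,\dot wv$. So $\Tr^Q(V)=kP\,T_wv$, and $T_wv\neq 0$. Since $Q$ contains the highest root subgroup, every simple reflection occurs in $w$. Hence $T_{w_0}v\neq0$, that is $\Tr^{Q_0}(V)\neq0$. As $V$ is a cyclic $kQ_0$-module, it is free over $kQ_0$. So $V$ is simple and projective, hence it is the Steinberg module twisted by a linear character.

Now $\Tr^Q(V)=V^Q$ is the Steinberg module of a Levi complement, twisted by the same character. Its restriction to $\GL_s(p)$ is semisimple, so the trace for $\GL_s(p)$ is zero if $s\geq2$. If $s=1$, this trace is non zero exactly when the character is trivial on $\GL_1(p)$. The lemma follows.
\end{proof}

\section{The bilinear form modulo $p$}\label{form}

From now on $q$ is an indeterminate and $\pi=q-1$. We use the two local rings
$$\Lambda=\Z[q]_{(p,\pi)}\quad\hbox{and}\quad\CR=k[q]_{(\pi)}.$$
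The ring $\Lambda$ is factorial, $\CR$ is a $\Lambda$-algebra, and $\CR/\pi\CR=k$. We put $\epsilon(W)=0$ if $W$ is cyclic, and $\epsilon(W)=1$ otherwise.

If $L$ is a $p$-group and $L/\Phi(L)$ has rank $d$, we set
$$\varphi(L)=\sum_{K\leq L}\mu(K,L)(pq)^{\ell(K)}=(pq)^{\ell(\Phi(L))}\prod_{i=0}^{d-1}(pq-p^i).$$
This is Hall's Eulerian function \cite{hall}. If $L\neq\un$, it is the product of $\pi^{\epsilon(L)}|L|/p$ by a unit of $\Lambda$. Let $x^L$ be the mark of $x\in\Lambda B(\Gamma)$ at $L$. M\"obius inversion on the stabilizers gives
\begin{equation}\label{marks}
\langle x,y\rangle=\frac1{|\Gamma|}\sum_{L\leq\Gamma}\varphi(L)\,x^Ly^L
\quad\hbox{and}\quad
x=\frac1{|\Gamma|}\sum_{K\leq L\leq\Gamma}|K|\,\mu(K,L)\,x^L\,[\Gamma/K].
\end{equation}
The second equality is the formula of Gluck \cite{gluck} and Yoshida \cite{yoshida}.

\begin{lema}\label{determinant}
Let $A\neq\un$ be a central subgroup of $\Gamma$, and let $\mathsf G$ be the Gram matrix of $\langle-,-\rangle$ in a basis of $\Lambda B(\Gamma|A)$.
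\begin{enumerate}
\item The largest power of $p$ dividing $\det\mathsf G$ is $\prod_U\big(|W_\Gamma(U)|/p\big)$, where $U$ runs through the conjugacy classes of subgroups with $U\cap A=\un$.
\item The entries of $\mathsf G^{-1}$ lie in $\pi^{-1}\Lambda[1/p]$.
\end{enumerate}
\end{lema}
\begin{proof}
The table of marks of $\Gamma$ is triangular, with diagonal entries $|W_\Gamma(L)|$. By~(\ref{marks}), it transforms the form on $\Lambda B(\Gamma)$ into the diagonal form with entries $\varphi(L)/|N_\Gamma(L)|$. This proves Assertion 2 for $\Lambda B(\Gamma)$, hence for its orthogonal summands.

It also shows that the determinant of the form on $\Lambda B(\Gamma)$ is $\prod_L|W_\Gamma(L)|\varphi(L)/|L|$. The $p$-part of this product is $\prod_{L\neq\Gamma}\big(|W_\Gamma(L)|/p\big)$. Now $\Lambda B(\Gamma)$ is the orthogonal sum, over $N\trianglelefteq\Gamma$, of the spans $B_N$ of the $b_S$ such that $S$ has core $N$. The form on $B_\Gamma$ is unimodular. Inflation from $\Gamma/N$ sends $b_{S/N}$ to $q^{\ell(N)}b_S$, and it multiplies the form by $q^{\ell(N)}$. By induction on $|\Gamma|$, it follows that for each $N\neq\Gamma$, the $p$-part of the determinant on $B_N$ is the product of the numbers $|W_\Gamma(S)|/p$ over the classes of subgroups $S$ with core $N$. Finally, $\Lambda B(\Gamma|A)$ is the sum of the $B_N$ with $N\cap A=\un$.
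\end{proof}

\begin{lema}\label{lift}
Suppose that $|Z(W)|>2$. Then there exists $y\in\Lambda B(W)$ such that
$$y\equiv b_{\un}\pmod p\quad\hbox{and}\quad\langle y,\Lambda B(W)\rangle\subseteq\pi^{\epsilon(W)}\frac{|W|}p\Lambda.$$
\end{lema}
\begin{proof}
Let $y_0\in\Q(q)B(W)$ be the element with marks $y_0^L=|W|\mu(\un,L)/p\varphi(L)$. By~(\ref{marks}), $\langle y_0,x\rangle$ is the product of $|W|/p$ by the coefficient of $[W/\un]$ in $x$. Moreover
$$y_0=\sum_E\frac{\mu(\un,E)}{p\,\varphi(E)}\sum_{K\leq E}|K|\,\mu(K,E)\,[W/K],$$
where $E$ runs through the elementary abelian subgroups of $W$. Let $n_r$ be the number of those of rank $r$. The terms of rank at most $1$ add up to
$$\frac1{pq-1}\Big(\big(q+\tfrac{n_1-1}p\big)[W/\un]-\sum_{|K|=p}[W/K]\Big).$$
A subgroup $E$ of rank $2$ contributes
$$\frac1{(pq-1)\pi}\Big([W/\un]-\sum_{\un<K<E}[W/K]+p\,[W/E]\Big).$$
If $E$ has rank $r\geq3$, then $p^{r-1}$ divides each $|K|\mu(K,E)$, and $p^3$ divides $\mu(\un,E)$. So the contribution of $E$ lies in $p\pi^{-1}\Lambda B(W)$.

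If $W$ is cyclic, then $y_0=q(pq-1)^{-1}b_\un$, and we take $y=b_\un$. Otherwise, since $|Z(W)|>2$, we have $n_1\equiv1+p\pmod{p^2}$. This is a theorem of Kulakoff for odd $p$, and of Alperin, Feit and Thompson for $p=2$ (see Section 1 of \cite{berkovich}). A central subgroup of order $p$ lies in exactly $(n_1-1)/p$ subgroups $E$ of rank $2$, and this number is $1$ modulo $p$. Non central subgroups of order $p$ fall into classes of size divisible by $p$. Counting the pairs $K<E$ with $|K|=p$ and $E$ of rank $2$, we get $n_2\equiv1\pmod p$. Hence $\pi y_0\in\Lambda B(W)$, and modulo $p$
$$\pi y_0\equiv-\big(\pi(q+1)+1\big)[W/\un]+(\pi+1)\sum_K[W/K]\equiv-q^2b_\un,$$
where $K$ runs through the central subgroups of order $p$. We take $y=-q^{-2}\pi y_0$.
\end{proof}

\begin{prop}\label{pole}
Let $A$ be a central subgroup of $\Gamma$ with $|A|>2$. Then the form
$$\tau=\frac p{|A|}\langle-,-\rangle$$
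on $\Lambda B(\Gamma|A)$ has values in $\pi^{\epsilon(A)}\Lambda$. The radical of the induced form on $\CR B(\Gamma|A)$ is spanned by the $b_U$ with $N_\Gamma(U)\neq UA$. If $P$ is the quotient by this radical, then the cokernel of $\tau:P\to\Hom_\CR(P,\CR)$ is killed by $\pi$.
\end{prop}
\begin{proof}
Let $U\cap A=\un$. Then $A$ embeds in the center of $W=W_\Gamma(U)$, so Lemma~\ref{lift} gives an element $y\in\Lambda B(W)$. Let $y_U$ be the projection of $q^{-\ell(U)}\Indinf_W^\Gamma\, y$ on $\Lambda B(\Gamma|A)$. Since $\mu(U,U')=0$ unless $U'\leq N_\Gamma(U)$, we have $y_U\equiv b_U\pmod p$. So the elements $y_U$ form a basis of $\Lambda B(\Gamma|A)$. By~(\ref{adjoint}), the linear form $\tau(y_U,-)$ has values in $\pi^{\epsilon(W)}|W:A|\Lambda$. This proves the first assertion.

Let $\mathsf G$ be the Gram matrix of $\tau$ in this basis. Then $\mathsf G=\Psi D$, where $\Psi$ has entries in $\Lambda$, and $D$ is diagonal with entries $|W_\Gamma(U):A|$. By Lemma~\ref{determinant}, the determinants of $\mathsf G$ and $D$ have the same $p$-part. So $p$ does not divide $\det\Psi$, and the entries of $\Psi^{-1}$ lie in the localization $\Lambda_{(p)}$. By Lemma~\ref{determinant} again, the entries of $\Psi^{-1}=D\mathsf G^{-1}$ also lie in $\pi^{-1}\Lambda[1/p]$. Hence $\Psi'=\pi\Psi^{-1}$ has entries in $\Lambda$, and
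$$\Psi'\,\mathsf G=\pi D.$$
Put first the subgroups $U$ with $N_\Gamma(U)=UA$. As $\mathsf G$ is symmetric, we have modulo~$p$
$$\mathsf G\equiv\begin{pmatrix}\mathsf G_0&0\\0&0\end{pmatrix}\quad\hbox{and}\quad D\equiv\begin{pmatrix}I&0\\0&0\end{pmatrix}.$$
So the upper left block $\Psi'_0$ of $\Psi'$ satisfies $\Psi'_0\mathsf G_0\equiv\pi I$. The last two assertions follow.
\end{proof}

\section{A simplicity criterion}\label{criterion}

In this section $H$ is a $p$-group whose center $A$ has order greater than $2$. We put $Z=\Omega_1(A)$ and $\Theta=\Out(H)$, and we identify $A$ with a subgroup of $G\times H$. We will apply Proposition~\ref{pole} to the shifted Burnside functor $G\mapsto\CR B(G\times H)$, after removing a direct summand which comes from smaller groups.

\begin{defi}
A subgroup $S$ of $H$ is {\em polar} if there exist a non zero homomorphism $\lambda:H\to\F_p$ and an isomorphism $z\mapsto s_z$ from $Z$ to $S$ such that
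$$s_zhs_z^{-1}=hz^{\lambda(h)}\quad\hbox{for all }h\in H\hbox{ and }z\in Z.$$
We denote by $\CS$ the set of polar subgroups which centralize every polar subgroup.
\end{defi}

In this situation $S\cap A=\un$, and $N_H(S)=C_H(S)=\Ker\,\lambda$ has index $p$. We denote by $Y$ the subgroup generated by $A$ and the polar subgroups.

\begin{lema}\label{polar}
If $A$ is not cyclic, every polar subgroup belongs to $\CS$. If $A$ is cyclic, then $\CS$ is empty if and only if $H\cong X_m(A)$ for some $m\geq0$.
\end{lema}
\begin{proof}
Let $S$ and $S'$ be polar. Computing the commutator of $s_z$ and $s'_{z'}$ in two ways gives $z^{\lambda(s'_{z'})}=z'^{\,-\lambda'(s_z)}$. If $Z$ is not cyclic, we can choose $z\notin\langle z'\rangle$, and we get $\lambda(s'_{z'})=0$. So $S$ centralizes $S'$.

Suppose that $A$ is cyclic. The polar subgroups are then the non central subgroups $\langle s\rangle$ of order $p$ with $[s,H]\leq Z$. For two of them, $(ss')^p=[s',s]^{\binom p2}$ is a $p$-th power in $A$, because $|A|>2$. So $Y/A$ is elementary abelian, and each non trivial coset of $A$ in $Y$ contains a generator of a polar subgroup. Hence $\CS$ is empty if and only if $Z(Y)=A$. This holds if $H\cong X_m(A)$.

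Conversely, let $Z(Y)=A$. Then $Y\cong X_m(A)$, and $H$ acts on $Y$ by inner automorphisms. So $H=YK$, where $K=C_H(Y)$ has center $A$. A normal subgroup $E\cong E_2$ of $K$ would satisfy $[E,H]\leq Z$, hence $E\leq Y\cap K=A$, which is impossible. So $K$ is cyclic, dihedral, semidihedral or generalized quaternion (Theorem 5.4.10 of \cite{gorenstein}). As $|Z(K)|>2$, we get $K=A$.
\end{proof}

For $S\in\CS$, we put $D_S=\Delta\big(C_H(S)\big)(\un\times S)$ and $e_S=q^{-\ell(S)}[D_S]\circ f_H$. The element $e_S$ depends only on the conjugacy class of $S$. By~(\ref{mackey}), $[D_S]$ commutes with $f_H$, so $e_S\op=e_S$.

\begin{lema}\label{idempotents}
The elements $e_S$ are commuting idempotents. Moreover $\CR B(G\times H)\circ e_S$ is spanned by the $b_U$ such that $U\cap A=\un$ and $k_2(U)$ contains a conjugate of $S$.
\end{lema}
\begin{proof}
Let $S,S'\in\CS$, with centralizers $M$ and $M'$. If $M\neq M'$, then $MM'=H$ and $SS'\leq M\cap M'$. By~(\ref{mackey}),
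$$[D_S]\circ[D_{S'}]=q^{\ell(S\cap S')}\big[\Delta(M\cap M')(\un\times SS')\big],$$
which is symmetric in $S$ and $S'$. If $M=M'$, then $S$ and $S'$ are complements of $Z$ in the same group. The term of~(\ref{mackey}) indexed by $h$ is then killed by $f_H$ unless ${}^hS'=S$, since otherwise $S\cdot{}^hS'$ meets $Z$ non trivially. So $e_S\circ e_{S'}$ is equal to $e_S$ if $S$ and $S'$ are conjugate, and to $0$ otherwise.

By~(\ref{mackey}), any element $x\circ[D_S]$ is a combination of bisets $[U]$ with $k_2(U)\geq S$. This gives one inclusion in the second assertion. Conversely, let $U\cap A=\un$ and $k_2(U)\geq S$. Then $[S,p_2(U)]\leq k_2(U)\cap Z=\un$, so $p_2(U)\leq M$. In the formula for $[U]\circ[D_S]$, the terms with $h\notin M$ are again killed by $f_H$. So $[U]\circ e_S=[U]\circ f_H$. As $b_U$ is a combination of such elements $[U']\circ f_H$, with $U'\geq U$ and $U'\cap A=\un$, we get the other inclusion.
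\end{proof}

The idempotent $e=f_H\circ\prod_{S\in\CS}(1-e_S)$ is equal to $e\op$, and it commutes with $\Theta$.

\begin{defi}
We denote by $P_H(G)$ the quotient of $\CR B(G\times H)\circ e$ by the radical of $\tau$, and we put $P_H^*(G)=\Hom_\CR\big(P_H(G),\CR\big)$. We denote by $\Omega_H(G)$ the set of subgroups $U$ of $G\times H$ such that $U\cap A=\un$, $N_{G\times H}(U)=UA$, and $k_2(U)$ contains no element of $\CS$.
\end{defi}

By~(\ref{adjoint}), $P_H$ is a functor over $\CR$. So is $P_H^*$, with $a$ acting as the transpose of $a\op$. The group $\Theta$ acts on the right on both functors, and $\tau:P_H\to P_H^*$ is an equivariant morphism. By Proposition~\ref{pole} and Lemma~\ref{idempotents}, the images of the elements $b_U\circ e$, for $U\in\Omega_H(G)$ up to conjugation, form a basis of $P_H(G)$. We still denote them by $b_U$. This basis is permuted by $\Theta$, and we write $\Theta_U$ for the stabilizer of $b_U$. Since $e$ is self-adjoint, Proposition~\ref{pole} also shows that $\tau$ is injective, and that
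$$\tau'=\pi\tau^{-1}:P_H^*\to P_H$$
is a well defined equivariant morphism.

Let $V$ be a $k\Theta$-module. For a functor $F$ with an action of $\Theta$, we put
$$F[V]=\Tr^\Theta(F\otimes_kV)\quad\hbox{and}\quad\sur F=F/\pi F,$$
where $\Theta$ acts diagonally. The functor $F[V]$ is both a subfunctor and a quotient of $F\otimes V$. The functors $F$ we use have permutation modules as evaluations. Then $F[V](G)$ is an $\CR$-direct summand of $F(G)\otimes V$, and $\sur{F[V]}=\sur F[V]$. In particular
\begin{equation}\label{rank}
\dim_k\sur P_H[V](G)=\dim_k\sur{P_H^*}[V](G)=\sum_U\dim_k\Tr^{\Theta_U}(V),
\end{equation}
where $U$ runs through the orbits of $G\times\Aut(H)$ on $\Omega_H(G)$.

We say that a functor $F$ is {\em generated at $H$} if it is generated by $f_HF(H)$. We say that it is {\em cogenerated at $H$} if $f_HF'(H)\neq0$ for every non zero subfunctor $F'$. Clearly, a functor over $k$ which has both properties, and for which $f_HF(H)$ is a simple $k\Theta$-module, is simple.

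The functor $P_H$ is generated by $e$, so $P_H[V]$ and its quotients are generated at~$H$. If $\psi\in\sur{P_H^*}(G)$ and $\psi(x\circ e)\neq0$, then $f_Hx\op\psi$ does not vanish on $e$. So $\sur{P_H^*}\otimes V$ and its subfunctors are cogenerated at $H$.

\begin{prop}\label{implies simple}
Suppose that $H$ is not cyclic, and let $V$ be a simple $k\Theta$-module.
\begin{enumerate}
\item The map $\pi^{-1}\tau$ induces an isomorphism $P_H[V]\to P_H^*[V]$.
\item If $f_H\sur P_H[V](H)\cong V$, then $\sur P_H[V]$ is a simple $p$-biset functor.
\end{enumerate}
\end{prop}
\begin{proof}
Assertion 2 follows from Assertion 1 and the preceding remarks. For Assertion 1, it is enough to show that $\sur\tau$ vanishes on $\sur P_H[V]$, for then $\pi^{-1}\tau$ is defined on $P_H[V]$, and has inverse $\tau'$. If $A$ is not cyclic, this follows from Proposition~\ref{pole}. So we assume that $A$ is cyclic. Recall that for $q=1$ the form $\langle-,-\rangle$ depends only on permutation characters, and composition corresponds to the tensor product of bimodules.

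Suppose first that there exists $S\in\CS$, and put $M=C_H(S)$. For $L\leq H$, let $\hat L\in\Q H$ be the average of the elements of $L$. For $q=1$, the bimodule associated to $f_H$ is $\Q H(1-\hat Z)$, and the one associated to $e_S$ is $\Q H\hat S\otimes_{\Q M}\hat S\,\Q H(1-\hat Z)$. The conjugates of $S$ are the $p$ complements of $Z$ in $SZ\cong E_2$. So the idempotents ${}^h\hat S(1-\hat Z)$, for $h\in H/M$, are orthogonal with sum $1-\hat Z$, and the two bimodules are isomorphic. Hence $e$ has zero character for $q=1$, and $\tau$ is divisible by $\pi$ on $P_H$.

If $\CS$ is empty, then $H\cong X_m(A)$ with $m\geq1$, by Lemma~\ref{polar}. The irreducible characters of $H$ which are non trivial on $Z$ vanish outside $A$. So they are fixed by the normal subgroup $\Sp_{2m}(p)$ of $\Theta$, and this subgroup acts trivially on the image of $\sur\tau$. As $\Tr^{\Sp_{2m}(p)}(V)=0$, the map $\sur\tau$ vanishes on $\sur P_H[V]$.
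\end{proof}

\section{Evaluations of simple functors}\label{evaluations}

We keep the notation of the previous section. We call $U\leq G\times H$ {\em full} if $p_2(U)=H$ and $k_2(U)=\un$, that is, if $U$ is the graph of a surjective homomorphism $T\to H$, for some $T\leq G$. Let $S$ be the kernel of this homomorphism. Then $U\in\Omega_H(G)$ if and only if the map $\sur N_G(T,S)\to\Theta$ is injective, and in this case $\Theta_U$ is its image. If the map is not injective, then $\Tr^{\sur N_G(T,S)}(V)=0$. So {\em the full subgroups contribute exactly $t_{H,V}(G)$ to the sum} (\ref{rank}). For $G=H$ they give a copy of the $k\Theta$-module $V$, which is fixed by $f_H$.

\begin{lema}\label{stabilizer}
Suppose that $H$ is not elementary abelian, and let $U\in\Omega_H(G)$ be a subgroup which is not full. If $H$ is one of the groups $X_m(A)$, suppose also that $k_2(U)=\un$. Then $\Theta_U$ meets $O_p(\Theta)$ non trivially.
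\end{lema}
\begin{proof}
Put $T=p_2(U)$ and $S=k_2(U)$. An automorphism $\alpha$ of $H$ such that $\alpha(h)\in hS$ for all $h\in T$ stabilizes $U$. So it suffices to find such an automorphism which is not inner, and which lies in $O_p\big(\Aut(H)\big)$. The last condition holds if $\alpha$ acts trivially on $H/\Phi(H)$, or on the factors of a characteristic series of $H$.

Suppose first that $TA=H$. Then $S$ is normal in $H$ and $S\cap A=\un$, so $S=\un$ and $T\neq H$. Choose a non zero homomorphism $\lambda:H\to\F_p$ which vanishes on $T$, and an element $z\neq1$ of $Z\cap\Phi(H)$. The automorphism $h\mapsto hz^{\lambda(h)}$ is trivial on $T$ and on $H/\Phi(H)$. It is not inner, since it is not trivial on $A$.

Suppose now that $TA\neq H$, and choose $\lambda\neq0$ which vanishes on $TA$. For $z\in Z$, the automorphism $\alpha_z:h\mapsto hz^{\lambda(h)}$ is trivial on $T$, on $A$ and on $H/A$. So we can assume that each $\alpha_z$ is the conjugation by some element $s_z$. Then $s_z$ centralizes $T$, so $(1,s_z)\in N_{G\times H}(U)=UA$, and $s_z\in SA$. Hence there is a unique choice of $s_z$ in $S$, and these elements form a polar subgroup $S_0$ of $S$.

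In particular $S\neq\un$, so $H$ is not one of the groups $X_m(A)$. Also $S_0\notin\CS$, because $U\in\Omega_H(G)$. By Lemma~\ref{polar}, the group $A$ is cyclic and $\CS$ is not empty. Let $z$ generate $Z$, put $s=s_z$, and choose $\langle r\rangle\in\CS$, with $rhr^{-1}=hz^{\lambda'(h)}$ for $h\in H$. The elements $r$, $s$ and $z$ commute with each other, so $\lambda$ and $\lambda'$ vanish on them. Define
$$\alpha(h)=h\,s^{\lambda'(h)}r^{\lambda(h)}z^{\lambda(h)\lambda'(h)}.$$
Moving $h'$ to the left in $\alpha(h)\alpha(h')$ produces the factor $z^{\lambda'(h)\lambda(h')+\lambda(h)\lambda'(h')}$. So $\alpha$ is a homomorphism, and clearly $\alpha^p$ is the identity. For $h\in T$ we have $\alpha(h)=hs^{\lambda'(h)}\in hS$. For $y\in Y$ we have $\alpha(y)=yr^{\lambda(y)}$, so $\alpha$ is trivial on $H/Y$, on $Y/Z(Y)$ and on $Z(Y)$. Finally $\lambda$ does not vanish on $Y$, since $S_0\notin\CS$. So $\alpha$ is not trivial on $Y/Z$. As $[Y,H]\leq Z$, it is not inner.
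\end{proof}

\begin{proof}[Proof of Assertions 1 and 2 of Theorem~\ref{main}]
Let $(H,V)$ be as in Assertion 1. Then $H$ is not cyclic, since every simple $k\Aut(A)$-module is of the form $\St_{0,\xi}$ when $A$ is cyclic. We claim that $\Tr^{\Theta_U}(V)=0$ for each $U\in\Omega_H(G)$ which is not full.

By Lemma~\ref{stabilizer}, there are only two cases to consider. If $H=E_r$, then $U$ is the graph of a homomorphism $T\to H$ whose image has codimension $s\geq1$. If $H=X_m(A)$ and $S=k_2(U)$ has order $p^s>1$, then $S\cap A=\un$ and $p_2(U)\leq C_H(S)$. In both cases $\Theta_U$ contains a subgroup $N_s$, and the claim follows from Lemma~\ref{steinberg}.

By~(\ref{rank}), we get $\dim_k\sur P_H[V](G)=t_{H,V}(G)$ for all $G$. So $\sur P_H[V]$ vanishes on groups of order less than $|H|$, and its value at $H$ is $V$. By Proposition~\ref{implies simple} it is simple, hence isomorphic to $S_{H,V}$.

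For Assertion 2, take $H=E_{r+1}$ and $V=\St_{r+1}$. The elements $U$ of $\Omega_H(G)$ are the graphs of the homomorphisms $\theta:T\to H$ such that $\sur N_G(T,\Ker\,\theta)$ acts faithfully on $T/\Ker\,\theta$. If $\theta(T)$ has codimension $s$, then $\Theta_U$ is an extension of this group by $N_s$. By~(\ref{rank}) and Lemma~\ref{steinberg},
$$\dim_k\sur P_H[V](G)=t_{E_{r+1},\St_{r+1}}(G)+t_{E_r,\St_r}(G).$$
So $\sur P_H[V]$ has minimal group $E_r$, and its value there is $\Tr^{N_1}(V)\cong\St_r$. For $G=H$ we must have $T=H$, and $f_H$ kills $b_U$ unless $\theta$ is injective. Hence $f_H\sur P_H[V](H)\cong V$. By Proposition~\ref{implies simple}, the functor $\sur P_H[V]$ is simple, so it is isomorphic to $S_{E_r,\St_r}$.
\end{proof}

\begin{proof}[Proof of Assertion 3 of Theorem~\ref{main}]
We fix $A$ and $\xi$, and we write $H_m=X_m(A)$, $V_m=\St_{m,\xi}$, $P_m=P_{H_m}$ and $f_m=f_{H_m}$. Here $\CS$ is empty.

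\medskip\noindent
First step: we construct two exact sequences. Let $P_m^{(s)}(G)$ be the span of the $b_U$ with $|k_2(U)|\geq p^s$. It is also spanned by the images of the elements $[U]\circ f_m$ with $|k_2(U)|\geq p^s$, so $P_m^{(s)}$ is a subfunctor of $P_m$, by~(\ref{mackey}). We put
$$F_m=P_m/P_m^{(1)},\qquad\Delta_m=F_m[V_m],\qquad\nabla_m=F_m^*[V_m].$$
The functors $\Delta_m(G)$ and $\nabla_m(G)$ have the same rank $d_m(G)$. By Lemma~\ref{stabilizer}, $d_m(G)=t_{H_m,V_m}(G)$, unless $H_m$ has order $p$. In that case there is one more basis element, given by $U=G\times\un$. It contributes $1$ to $d_0(G)$ if $\xi=1$, and $0$ otherwise. In all cases
$$f_m\Delta_m(H_m)\cong f_m\nabla_m(H_m)\cong\CR\otimes V_m.$$
Moreover $\Delta_m$ is generated at $H_m$, and $\sur\nabla_m$ is cogenerated at $H_m$. As $V_m$ is absolutely simple, any endomorphism of $\Delta_m$ is a scalar, and any two morphisms $\Delta_m\to\nabla_m$ are proportional.

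Let $m\geq1$, let $S\leq H_m$ be non central of order $p$, and identify $C_{H_m}(S)/S$ with $H_{m-1}$. Let $U'\leq G\times H_{m-1}$ with $k_2(U')=\un$, and let $U$ be its preimage in $G\times C_{H_m}(S)$. The normalizer of $U$ normalizes $k_2(U)=S$, so $U$ and $U'$ have isomorphic Weyl groups, and $b_{U'}\circ\Defres_{H_{m-1}}^{H_m}=q\,b_U$. It follows that $P_m^{(1)}/P_m^{(2)}$ is obtained from $F_{m-1}$ by induction from the stabilizer of the class of $S$ to $\Out(H_m)$. By Lemma~\ref{steinberg}, we have $P_m^{(2)}[V_m]=0$ and $\big(P_m^{(1)}/P_m^{(2)}\big)[V_m]\cong\Delta_{m-1}$. The filtration of $P_m(G)$ is split as a filtration of $\Out(H_m)$-modules, and the same arguments apply to the duals. So we get exact sequences
$$0\to\Delta_{m-1}\to P_m[V_m]\to\Delta_m\to0,\qquad0\to\nabla_m\to P_m^*[V_m]\to\nabla_{m-1}\to0.$$

We identify their middle terms, by Proposition~\ref{implies simple}. This gives morphisms
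$$\kappa_{m-1}:\Delta_{m-1}\to\nabla_{m-1}\quad\hbox{and}\quad\rho_m:\nabla_m\to\Delta_m,$$
such that
\begin{equation}\label{cokernels}
\mathrm{Coker}\,\kappa_{m-1}\cong\mathrm{Coker}\,\rho_m\quad\hbox{and}\quad\Ker\,\sur\kappa_{m-1}\cong\Ker\,\sur\rho_m.
\end{equation}
Since $\Delta_m$ vanishes at $H_{m-1}$, the map $\kappa_{m-1}$ is an isomorphism at this group. So for each $m\geq0$, the image $\Sigma_m$ of $\sur\kappa_m$ is generated and cogenerated at $H_m$, and $f_m\Sigma_m(H_m)\cong V_m$. Hence $\Sigma_m$ is simple. For $m\geq1$, the composition $\rho_m\kappa_m$ is a scalar $c_m\in\CR$.

\medskip\noindent
Second step: we examine $\kappa_0$. Fix a faithful complex character $\chi$ of $A$. Let $U$ and $U'$ in $\Omega_A(G)$ be the graphs of $\theta:T\to A$ and $\theta':T'\to A$. For $q=1$, the character of $b_U=[U]-[UZ]$ is the sum of the $(p-1)|A|/p$ Galois conjugates of $\Ind_T^G(\sur{\chi\theta})\otimes\chi$. So
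\begin{equation}\label{characters}
\sur\tau(b_U,b_{U'})=-\big(\Ind_T^G\chi\theta,\Ind_{T'}^G\chi\theta'\big)_G
\end{equation}
in $k$. Take $G=H_m$. Then $b_U$ is fixed by $f_m$ if $\Ker\,\theta$ meets $Z(H_m)=A$ trivially, and it is killed by $f_m$ otherwise. In the first case $T$ is a maximal abelian subgroup of $H_m$, and the class of $U$ is determined by the Lagrangian subspace $T/A$ and the automorphism $\theta|_A$ of $A$. The character $\Ind_T^G\chi\theta$ is the unique irreducible character of $H_m$ over $\chi\theta|_A$.

Let $n(m,s)$ be the number of isotropic subspaces of dimension $s$ in $H_m/A$. We see that $f_m\Delta_0(H_m)$ has rank $n(m,m)$, and that $\sur\tau$ has rank $1$ on its reduction. For $m=0$, this shows that $\tau:\Delta_0\to\nabla_0$ is the product of $\kappa_0$ by a unit. So $\mathrm{Coker}\,\kappa_0$ is killed by $\pi$, and $f_m\mathrm{Coker}\,\kappa_0(H_m)$ has length $n(m,m)-1$.

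\medskip\noindent
Third step: we show by induction on $m\geq1$ that $c_m$ has valuation $1$. Let $1\leq i\leq m$, and let $(T,S)$ be a section of $H_m$ with $T/S\cong H_i$. As $H_i$ is not abelian, we have $S\cap A=\un$ and $Z\leq T\leq C_{H_m}(S)$. The group $\sur N_{H_m}(T,S)=C_{H_m}(S)/T$ acts trivially on $T/SZ$, hence on $V_i$. So the section contributes to $d_i(H_m)$ only if $T=C_{H_m}(S)$. Since $\dim_kV_i=p^{i^2}$, the rank of $f_m\Delta_i(H_m)$ is
$$a_i=n(m,m-i)\,p^{i^2}.$$
By the second step, this also holds for $i=0$. Consider the poset of isotropic subspaces, with a largest element added. By the Solomon--Tits theorem, its M\"obius function between a subspace of dimension $m-i$ and the largest element is $(-1)^{i+1}p^{i^2}$. Hence
$$\sum_{i=0}^m(-1)^ia_i=1.$$
Let $l_i$ be the length of $f_m\mathrm{Coker}\,\kappa_i(H_m)$. Then $l_0=a_0-1$. For $1\leq i<m$, the induction hypothesis and~(\ref{cokernels}) give $l_{i-1}+l_i=a_i$. It follows that $l_{m-1}=a_m$. By~(\ref{cokernels}), this is the length of $f_m\mathrm{Coker}\,\rho_m(H_m)$. As $\kappa_m$ is an isomorphism at $H_m$, we conclude that $c_m$ has valuation $1$.

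\medskip
In particular $\rho_m$ is injective, and $\Ker\,\sur\rho_m$ is the image $\Sigma_m$ of $\sur\kappa_m$. By~(\ref{cokernels}), there are exact sequences $0\to\Sigma_{m+1}\to\sur\Delta_m\to\Sigma_m\to0$ for all $m\geq0$. So
\begin{equation}\label{recursion}
\dim_k\Sigma_m(G)+\dim_k\Sigma_{m+1}(G)=d_m(G).
\end{equation}
As $d_m(G)=0$ for large $m$, we get $\dim_k\Sigma_m(G)=\sum_{i\geq m}(-1)^{i-m}d_i(G)$. If $m=0$, $|A|=p$ and $\xi=1$, then $\Sigma_0(\un)\neq0$ by~(\ref{characters}), so $\Sigma_0\cong S_{\un,k}$. In all other cases $\Sigma_m$ vanishes on groups of order less than $|H_m|$, so $\Sigma_m\cong S_{H_m,V_m}$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{rem}
Let $p$ be odd, and let $G$ be extraspecial of order $p^3$ and exponent $p$. Theorem~\ref{main} gives the following dimensions for the simple $kB(G,G)$-modules. The module $S_{\un,k}(G)$ has dimension $p+3$. The module $S_{E_1,\xi}(G)$ has dimension $4p+3$ if $\xi=1$, and $p+2$ otherwise. The module $S_{E_2,V}(G)$ has dimension $2p+1$ if $\dim_kV=p$, and $\dim_kV$ otherwise. The remaining ones are the simple $k\Out(G)$-modules.
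\end{rem}

\begin{rem}\label{two}
The hypothesis $|A|>2$ cannot be removed from Proposition~\ref{pole}. If $\Gamma$ is dihedral of order $8$ and $A$ is its center, then the Gram matrix of $\tau$ on the $b_U$ with $N_\Gamma(U)=UA$ is a unit multiple of $\left(\begin{smallmatrix}q&1\\1&q\end{smallmatrix}\right)$. In characteristic $2$, its inverse has a double pole at $q=1$.
\end{rem}

\section{The Burnside functor}\label{burnside}

In this section $p$ is odd, $q=1$, and $kB$ is the Burnside functor on $p$-groups. Its subfunctors are the ideals of the Green biset functor $kB$. We denote by $n_W(G)$ the number of conjugacy classes of subgroups $S$ of $G$ with $W_G(S)\cong W$. A proper subgroup of a $p$-group is smaller than its normalizer, so $t_{W,k}(G)=n_W(G)$.

For $|W|\geq p^2$, let $I_W$ be the subfunctor of $kB$ generated by
$$\varepsilon_W=b_\un=[W/\un]-\sum_N[W/N]\in kB(W),$$
where $N$ runs through the central subgroups of order $p$. For a non trivial cyclic group~$A$, the group $X=X_1(A)$ has $p+1$ classes of non central subgroups $S$ of order~$p$. The differences $b_S-b_{S'}$ span a $k\Out(X)$-submodule of $kB(X)$ isomorphic to $\St_{1,1}$. Let $J_A$ be the subfunctor generated by this submodule.

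\begin{teo}
Let $k$ be a field of odd characteristic $p$.
\begin{enumerate}
\item The space $I_W(G)$ is spanned by the $b_S$ such that $W$ embeds in $W_G(S)$.
\item The composition factors of $kB$ are the functors $S_{W,k}$, for $|W|\neq p$, and the functors $S_{X_1(A),\St_{1,1}}$, for $A$ non trivial cyclic. Each has multiplicity one.
\item Every proper subfunctor of $kB$ is a sum of functors $I_W$ and $J_A$.
\end{enumerate}
\end{teo}
\begin{proof}
The element $\varepsilon_W$ is killed by proper deflations. Let $M$ be a maximal subgroup of $W$. The restriction of $\varepsilon_W$ to $M$ is $-c\,[M/\un]$, where $c$ is the number of central complements of $M$. Since $c$ is $0$ or $|\Omega_1Z(M)|$, this restriction is zero. So $I_W(G)$ is spanned by the elements
$$\Indinf_{T/S}^G\,\varepsilon_{T/S}=\sum_{S\leq L\leq T}\mu(S,L)\,[G/L]=\sum_{S'\cap T=S}b_{S'},$$
for the sections $(T,S)$ with $T/S\cong W$. The group $T$ acts by conjugation on the subgroups $S'$ in the last sum, so we need only keep those which it normalizes. For these, $T/S$ embeds in $W_G(S')$. One of them is $S$, and the others are larger. Assertion~1 follows by decreasing induction on $|S|$.

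For $n\geq2$, let $I^n$ be the sum of the $I_W$ with $|W|\geq p^n$. Then $I^n/I^{n+1}$ is the direct sum, for $|W|=p^n$, of the images $L_W$ of $I_W$. We have $\dim_kL_W(G)=n_W(G)$, and $S_{W,k}$ is a quotient of $L_W$. If $W$ is not cyclic, then $L_W\cong S_{W,k}$, by Theorem~\ref{main}.

For $|A|=p$, put $L_A=kB/I^2$. This functor has dimension $1+n_A(G)$ at $G$, and it has $S_{\un,k}$ as a quotient. Thus for every non trivial cyclic group $A$, taking $\xi=1$ in the previous section, the functor $L_A$ has dimension $d_0(G)$ at $G$, and it maps onto $\Sigma_0$. By~(\ref{recursion}), the kernel $L'$ has the same dimensions as $\Sigma_1=S_{X,\St_{1,1}}$, where $X=X_1(A)$. So $X$ is a minimal group for $L'$, and $L'(X)$ is a submodule of dimension $p$ of $f_XL_A(X)\cong k\oplus\St_{1,1}$. Hence $L'(X)\cong\St_{1,1}$, and $\Sigma_1$ is a subquotient of $L'$. Comparing dimensions gives $L'\cong\Sigma_1$. This proves Assertion 2.

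Let $F$ be a proper subfunctor of $kB$. Then $F(\un)=0$, so $S_{\un,k}$ is not a composition factor of $F$. The functor $I_W$ is generated by its one dimensional value at its minimal group $W$, so each of its non zero quotients maps onto $S_{W,k}$. By multiplicity one, $S_{W,k}$ is a composition factor of $F$ if and only if $I_W\subseteq F$. Next, $f_XkB(X)\cong k\oplus k\oplus\St_{1,1}$, and the last summand is accounted for by the factor $S_{X,\St_{1,1}}$. So this factor occurs in $F$ if and only if $J_A\subseteq F$. Hence $F$ has the same composition factors as the sum of the functors $I_W$ and $J_A$ that it contains, and it is equal to this sum.
\end{proof}

\begin{rem}
There are infinitely many minimal non abelian $p$-groups $W$, and none of them embeds in another. By Assertion 1, the sum of the corresponding functors $I_W$ is a subfunctor of $kB$ which is not finitely generated.
\end{rem}

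\begin{thebibliography}{99}

\bibitem{barker}
L.~Barker.
\newblock Rhetorical biset functors, rational $p$-biset functors and their semisimplicity in characteristic zero.
\newblock {\em J. Algebra}, 319:3810--3853, 2008.

\bibitem{barker-ogut}
L.~Barker and \.I.~A. \"O\u{g}\"ut.
\newblock Some deformations of the fibred biset category.
\newblock {\em Turkish J. Math.}, 44:2062--2072, 2020.

\bibitem{berkovich}
Y.~Berkovich.
\newblock {\em Groups of prime power order}, volume 1.
\newblock De Gruyter, Berlin, 2008.

\bibitem{bouc96}
S.~Bouc.
\newblock Foncteurs d'ensembles munis d'une double action.
\newblock {\em J. Algebra}, 183:664--736, 1996.

\bibitem{rational}
S.~Bouc.
\newblock Rational $p$-biset functors.
\newblock {\em J. Algebra}, 319:1776--1800, 2008.

\bibitem{biset}
S.~Bouc.
\newblock {\em Biset functors for finite groups}, volume 1990 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 2010.

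\bibitem{primes}
S.~Bouc, J.~M. Calder\'on and N.~Romero.
\newblock The prime ideals of the Burnside biset functor in characteristic zero.
\newblock Preprint, arXiv:2612.00643, 2026.

\bibitem{shifted}
S.~Bouc and N.~Romero.
\newblock Shifted functors of linear representations are semisimple.
\newblock {\em Math. Z.}, 300:247--257, 2022.

\bibitem{bst1}
S.~Bouc, R.~Stancu and J.~Th\'evenaz.
\newblock Simple biset functors and double Burnside ring.
\newblock {\em J. Pure Appl. Algebra}, 217:546--566, 2013.

\bibitem{bst2}
S.~Bouc, R.~Stancu and J.~Th\'evenaz.
\newblock Vanishing evaluations of simple functors.
\newblock {\em J. Pure Appl. Algebra}, 218:218--227, 2014.

\bibitem{cabanes}
M.~Cabanes and M.~Enguehard.
\newblock {\em Representation theory of finite reductive groups}.
\newblock Cambridge University Press, Cambridge, 2004.

\bibitem{carter-lusztig}
R.~W. Carter and G.~Lusztig.
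\newblock Modular representations of finite groups of Lie type.
\newblock {\em Proc. London Math. Soc.}, 32:347--384, 1976.

\bibitem{garcia}
B.~Garc\'ia.
\newblock On the ideals and essential algebras of shifted functors of linear representations.
\newblock {\em J. Algebra}, 521:452--480, 2019.

\bibitem{gluck}
D.~Gluck.
\newblock Idempotent formula for the Burnside algebra with applications to the $p$-subgroup simplicial complex.
\newblock {\em Illinois J. Math.}, 25:63--67, 1981.

\bibitem{gorenstein}
D.~Gorenstein.
\newblock {\em Finite groups}.
\newblock Harper and Row, New York, 1968.

\bibitem{hall}
P.~Hall.
\newblock The Eulerian functions of a group.
\newblock {\em Quart. J. Math.}, 7:134--151, 1936.

\bibitem{jantzen}
J.~C. Jantzen.
\newblock {\em Moduln mit einem h\"ochsten Gewicht}, volume 750 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berl,in 1979.

\bibitem{knop}
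F.~Knop.
\newblock Tensor envelopes of regular categories.
\newblock {\em Adv. Math.}, 214:571--617, 2007.

\bibitem{webb}
P.~Webb.
\newblock Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces.
\newblock {\em J. Pure Appl. Algebra}, 88:265--304, 1993.

\bibitem{yoshida}
T.~Yoshida.
\newblock Idempotents of Burnside rings and Dress induction theorem.
\newblock {\em J. Algebra}, 80:90--105, 1983.

\end{thebibliography}

\end{document}
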